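\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}

\begin{document}

\title[The persistent transcendental B\'ezout theorem]{An elementary proof of the persistent transcendental B\'ezout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c bounded the coarse count of zeros of an entire self-map of $\C^n$ in terms of its maximum modulus. We give a short proof of their theorem, with the same exponent and an explicit constant, which uses only Cauchy's inequalities, calculus and linear algebra.
\end{abstract}

\maketitle

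\tableofcontents

\section{Introduction and main results}

\subsection{Zeros and growth of entire maps}
For a polynomial map $\C^n\to\C^n$, B\'ezout's theorem bounds the number of isolated zeros in terms of the degree. For an entire map $f$, the natural replacement for the degree is the logarithm of the \emph{maximum modulus}
\[
\mu(f,r)=\max_{z\in B_r}|f(z)|.
\]
Here $B_r$ is the closed Euclidean ball of radius $r$ about the origin, and we write $S_r$ for its boundary. When $n=1$, Jensen's formula shows that this quantity does control the number of zeros. When $n\geq 2$ it does not: Cornalba and Shiffman \cite{CS} found entire maps of order zero whose isolated zeros accumulate at infinity as fast as one wishes. Similar examples for harmonic maps were constructed in \cite{Sto}.

\subsection{The coarse count}
A bound is restored if zeros are identified whenever they can be joined through a region where $|f|$ is small. This way of counting comes from topological persistence and was introduced in \cite{BPPPSS}. For $r,\delta>0$, let $\zeta(f,r,\delta)$ be the number of those connected components of
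\[
\{z\in B_r : |f(z)|\leq\delta\}
\]
on which $f$ vanishes somewhere. The following is the main theorem of Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite[Theorem 1.2]{BPPSS}, with the constant made explicit. As in that paper, $\log$ is taken to base $2$.

\begin{theorem}\label{thm:main}
Let $f:\C^n\to\C^n$ be analytic, and let $a>1$, $r>0$ and $0<\delta<\mu(f,ar)/2$. Then
\[
\zeta(f,r,\delta)\leq C\left(\log\frac{\mu(f,ar)}{\delta}\right)^{2n-1},
\qquad\text{where}\quad C=\left(6\log_a\frac{4a^2}{a-1}\right)^{2n-1}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof. The argument of \cite{BPPSS}, which is the only earlier one we know, replaces $f$ by a polynomial map $p$ and studies the local minima of $|p|$ on the ball. Since these may be degenerate, it calls on Milnor's bound for the Betti numbers of real varieties, on B\'ezout's theorem, and on the theory of finite holomorphic maps.

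We also pass to a polynomial map, but then count the components of the set $\{|p|<\delta/2\}\cap B_r$. The inequality is strict, so we are free to add small terms of high degree. After doing so, every component is accounted for by a solution of one of two systems of the form
\[
x_j^k=\text{terms of degree less than }k,\qquad j=1,\dots,d.
\]
One system has $d=n$ and the other has $d=2n-1$. The solutions of such a system can be counted by a few lines of linear algebra, and none of the results just mentioned is needed.

\subsection{Islands}
In the terminology of \cite{BPPSS}, an \emph{island} is a component of $\{|f|\leq\delta\}\cap B_r$ that does not meet $S_r$. One of our lemmas also gives a short proof of the second result below, which is \cite[Theorem 1.6]{BPPSS}.

\begin{theorem}\label{thm:islands}
If $f:\C^n\to\C^n$ is analytic and $r,\delta>0$, then $f$ has a zero in the interior of each island.
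\end{theorem}

\section*{Organization of the paper}
Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:islands} is derived in Section \ref{sec:islands}. In Section \ref{sec:comparison} we compare the argument with that of \cite{BPPSS} and indicate the origin of its ingredients.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
All of the counting is done by the following observation.

\begin{lemma}\label{lem:count}
Let $k\geq1$, and let $g_1,\dots,g_d$ be polynomials on $\C^d$ of degree less than $k$. Then the system $x_j^k=g_j(x)$, $j=1,\dots,d$, has at most $k^d$ solutions.
\end{lemma}

\begin{proof}
Let $X$ be a finite set of solutions. By interpolation, the monomials span the space of functions $X\to\C$. A monomial divisible by some $x_j^k$ agrees on $X$ with a polynomial of smaller degree. By induction on the degree, the space is therefore spanned by the $k^d$ monomials whose exponents are all less than $k$. Its dimension is $\#X$, so $\#X\leq k^d$.
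\end{proof}

The next lemma will handle the components that reach the boundary of the ball.

\begin{lemma}\label{lem:sphere}
Let $d\geq1$, let $S$ be the unit sphere in $\R^{d+1}$, and let $h$ be a real polynomial on $\R^{d+1}$ of degree at most $l$. Then $\{h<0\}\cap S$ has at most $(2l+1)^d$ connected components.
\end{lemma}

\begin{proof}
The map $\theta(u)=(2u,|u|^2-1)/(|u|^2+1)$ sends $\R^d$ onto $S$ minus a point, and $q(u)=(|u|^2+1)^l\,h(\theta(u))$ is a polynomial of degree at most $2l$. Each component of $\{h<0\}\cap S$ is open in $S$, so it meets the image of $\theta$ and contains the image of a component of $\{q<0\}$. It thus suffices to bound the number of components of $\{q<0\}$.

Let $W_1,\dots,W_N$ be distinct components of $\{q<0\}$. Choose $\eps>0$ so small that
\[
Q(u)=q(u)+\eps\,\big(u_1^{2l+2}+\dots+u_d^{2l+2}\big)
\]
takes a negative value on each $W_i$. Since $Q\to+\infty$ at infinity, $Q$ has a minimum on $\overline{W_i}$. On $\del W_i$ we have $Q\geq q=0$, so the minimum is attained in the open set $W_i$. Hence $Q$ has at least $N$ critical points. They satisfy
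\[
u_j^{2l+1}=-\frac{\del_j q(u)}{(2l+2)\eps},\qquad j=1,\dots,d,
\]
and Lemma \ref{lem:count} gives $N\leq(2l+1)^d$.
\end{proof}

For the remaining components we use a minimum modulus principle.

\begin{lemma}\label{lem:min}
Let $p:\C^n\to\C^n$ be analytic, and let $V\subset\C^n$ be a bounded open set. If $|p(z_0)|<\min_{\del V}|p|$ for some $z_0\in V$, then $p$ has a zero in $V$.
\end{lemma}

\begin{proof}
Suppose it has none. For small $\eps>0$, the function $\phi(z)=\ln|p(z)|^2-\eps|z|^2$ is smaller at $z_0$ than anywhere on $\del V$, so its minimum over $\overline V$ is attained at a point $x\in V$. Since $\C^n/\C p(x)$ has dimension $n-1$, there is a unit vector $v$ with $d_xp(v)\in\C p(x)$. Put $\gamma(t)=p(x+tv)$ for $t\in\C$. Then $\gamma'(0)$ is a multiple of $\gamma(0)$, so at $t=0$
\[
\frac{\del^2}{\del t\,\del\bar t}\,\phi(x+tv)
=\frac{|\gamma|^2|\gamma'|^2-|\langle\gamma',\gamma\rangle|^2}{|\gamma|^4}-\eps=-\eps .
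\]
This is a contradiction, because the Laplacian is non-negative at a local minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After rescaling we may take $r=1$. Put $M=\mu(f,a)$, and let $k\geq1$ be the least integer with $a^k>\frac{2a}{a-1}\cdot\frac M\delta$. Write $f=\sum_{j\geq0}f_j$, where $f_j$ is homogeneous of degree $j$. For $z\in B_1$, Cauchy's inequalities for $t\mapsto f(tz)$ on the disc $|t|\leq a$ give $|f_j(z)|\leq Ma^{-j}$. Hence
\[
\sum_{j\geq k}|f_j(z)|\leq\frac{a}{a-1}\,Ma^{-k}<\frac\delta2 .
\]
For small $\eps>0$, the polynomial map
\[
p(z)=\sum_{j<k}f_j(z)+\eps\,(z_1^k,\dots,z_n^k)
\]
therefore satisfies $|f-p|<\delta/2$ on $B_1$. The set
\[
U=\{z\in B_1:|p(z)|<\delta/2\}
\]
contains all zeros of $f$ in $B_1$, and $|f|<\delta$ on $U$. So every component counted by $\zeta(f,1,\delta)$ contains a component of $U$, and it is enough to count these.

A component of $U$ that meets $S_1$ contains a component of $U\cap S_1$. By Lemma \ref{lem:sphere} with $h=|p|^2-\delta^2/4$, $l=2k$ and $d=2n-1$, there are at most $(4k+1)^{2n-1}$ of those.

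A component $V$ of $U$ that misses $S_1$ is a component of the open set $U\setminus S_1$, and so is open in $\C^n$. Since $V$ is also closed in $U$, its boundary lies in $B_1\setminus U$, where $|p|\geq\delta/2$. By Lemma \ref{lem:min}, $V$ contains a zero of $p$. By Lemma \ref{lem:count}, $p$ has at most $k^n$ zeros.

Adding the two counts, we obtain
\begin{equation}\label{eq:bound}
\zeta(f,1,\delta)\leq(4k+1)^{2n-1}+k^n\leq(6k)^{2n-1}.
\end{equation}
Finally, $L=\log(M/\delta)>1$, so the choice of $k$ gives
\[
k\leq\log_a\frac{2a^2}{a-1}+L\log_a2\leq L\log_a\frac{4a^2}{a-1}.\qedhere
\]
\end{proof}

\begin{rmk}
The proof only needs $f$ to be analytic near $B_{ar}$. It also covers maps to $\C^m$ with $m<n$, by appending zero coordinates.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:islands}}\label{sec:islands}
We use a standard fact from general topology: in a compact Hausdorff space, each component is the intersection of the open-and-closed sets containing it \cite[Theorem 6.1.23]{Eng}.

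\begin{proof}
Let $K$ be an island of $X=\{|f|\leq\delta\}\cap B_r$. A zero of $f$ in $K$ is automatically an interior point of $K$, since a small ball around it lies in $X$. Suppose that $K$ contains no zero. Then $K$ is disjoint from the closed set $Y=S_r\cup f^{-1}(0)$. By the fact above and the compactness of $X\cap Y$, there is an open-and-closed subset $K'$ of $X$ that contains $K$ and misses $Y$.

Let $V$ be the open $\eta$-neighbourhood of $K'$, where $\eta>0$ is less than the distance from $K'$ to $Y\cup(X\setminus K')$. Then $f$ has no zero in $V$, and $\del V\subset B_r\setminus X$. Thus $|f|>\delta$ on $\del V$, while $|f|\leq\delta$ on $K\subset V$. This contradicts Lemma \ref{lem:min}.
\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

Three features of the proof are taken from \cite[Section 2.1]{BPPSS}: the use of a Taylor polynomial with a small term of top degree added, the separate treatment of the interior and the boundary of the ball, and stereographic projection, which is attributed there to \cite{Non}. The simplification is in what is done with the polynomial $p$.

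On the sphere, \cite{BPPSS} counts the components of the critical set of $|p|^2$, which may be a singular variety of positive dimension. That requires Milnor's theorem \cite{Mil}, the triangulability of semialgebraic sets, and the constancy of $|p|^2$ on each component of its critical set. We count the components of an open subset of the sphere instead. One explicit perturbation then leaves finitely many critical points, with no genericity argument and no homology.

In the interior, \cite{BPPSS} uses that compact analytic subsets of $\C^n$ are finite, that finite equidimensional holomorphic maps are open, and B\'ezout's theorem. Here these are replaced by the Laplacian computation in Lemma \ref{lem:min} and a second application of Lemma \ref{lem:count}. The same computation replaces the Morse perturbation and parametric transversality argument by which Theorem \ref{thm:islands} is proved in \cite[Section 2.3]{BPPSS}.

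Nothing is lost quantitatively. With the same $k$, the bound in \cite{BPPSS} is $5k(10k)^{2n-2}+k^n$, which is at least the first bound in \eqref{eq:bound}. We do not improve the exponent $2n-1$, whose sharpness is asked about in \cite[Remark 1.3]{BPPSS}.

The three lemmas are known in substance, and we claim only their use to shorten the proof. Lemma \ref{lem:count} is the familiar bound for a system whose leading monomials are pure powers. Adding high even powers to bring critical point equations into such a form is a device from algorithmic real algebraic geometry; see \cite[Chapter 12]{BPR}. Estimates of the order given by Lemma \ref{lem:sphere} go back to Petrovskii and Oleinik, Thom, Milnor \cite{Mil} and Warren \cite{War}; see also the appendix of \cite{ST}. The computation in Lemma \ref{lem:min} expresses the classical fact that $\ln|p|$ solves the homogeneous complex Monge--Amp\`ere equation away from the zeros of $p$, and the lemma is an elementary case of the minimum principle of Bedford and Taylor \cite{BT}.

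\end{document}
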